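\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}

\title[A fixed point proof for a supercritical Neumann problem]
{A fixed point proof for a $p$-Laplacian supercritical Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>2$. Colasuonno and Noris proved that the Neumann problem for
$-\Delta_p u+u^{p-1}=g(u)$ in the unit ball of $\R^N$ has nonconstant, positive,
radially nondecreasing solutions, with no upper bound on the growth of $g$. We
derive their existence and multiplicity theorem from one application of Schauder's
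fixed point theorem and one elementary inequality for monotone functions. For
$g(u)=u^{q-1}$, the same inequality identifies the limit as $q\to\infty$ of every
family of such solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>2$ and let $B$ be the unit ball of $\R^N$, $N\ge1$, with outer normal $\nu$.
This note is concerned with nonconstant solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta_p u+u^{p-1}=g(u)\quad&\text{in }B,\\
u>0&\text{in }B,\\
\partial_\nu u=0&\text{on }\partial B,
\end{cases}
\end{equation}
where $g$ may grow faster than the critical Sobolev power. By a solution we mean a
weak solution of class $C^1(\bar B)$, and for radial functions we write $u(r)$,
$r=|x|$.

Serra and Tilli \cite{ST} discovered that supercritical Neumann problems recover
compactness in the cone of nonnegative, radially nondecreasing functions. They
treated $p=2$ with a nonconstant weight in front of $g$, and Secchi \cite{Secchi}
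extended their method to the $p$-Laplacian. Without the weight there are constant
solutions, which have to be avoided. This was achieved by Bonheure, Noris and Weth
\cite{BNW} for $p=2$, and by Colasuonno and Noris \cite{CN} for $p>2$. The proof in
\cite{CN} combines a subcritical truncation, a descending flow that leaves the cone
invariant, a mountain pass argument, and a second order expansion of the energy.
For $p=2$, topological arguments in the cone appear in \cite{BST}, and bifurcation
arguments in \cite{MCL}.

The closest nonvariational work is that of Boscaggin, Colasuonno and Noris
\cite{BCN}, surveyed in \cite{CNsurvey}. They find infinitely many radial solutions
by shooting, using the uniqueness theory of \cite{RW} for the singular Cauchy
problem, $p$-polar coordinates, and a comparison with radial eigenfunctions. They
assume that $g(s)-s^{p-1}$ has exactly one positive zero, so their result does not
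contain the theorem of \cite{CN}. When there are several zeros, uniqueness for the
Cauchy problem can fail, see Remark~\ref{rem:shooting}.

Our purpose is to give a short proof of the full theorem of \cite{CN}. The
hypotheses are that $g\in C^1([0,\infty))$ and
\begin{itemize}
\item[$(g_1)$] $\lim_{s\to0^+}g(s)/s^{p-1}\in[0,1)$;
\item[$(g_2)$] $\liminf_{s\to\infty}g(s)/s^{p-1}>1$;
\item[$(g_3)$] $g(u_0)=u_0^{p-1}$ and $g'(u_0)>(p-1)u_0^{p-2}$ for some $u_0>0$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{CN}}]\label{thm:main}
Assume $p>2$, $g\in C^1([0,\infty))$, and $(g_1)$--$(g_3)$. Then \eqref{P} has a
solution which is positive, nonconstant, radial and nondecreasing. If $(g_3)$ holds
at $n$ distinct points $u_{0,1},\dots,u_{0,n}$, then \eqref{P} has $n$ distinct
solutions of this kind.
\end{theorem}

The idea is to take as an additional unknown a radius $\rho$ at which $u=u_0$, and
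to integrate the radial equation from there. This keeps $u$ away from all the other
constant solutions. To exclude $u\equiv u_0$ as well, we add to $u'$ a positive term
which is present only when $u(1)-u(0)$ is less than a fixed small $\delta$. The
resulting map sends a compact convex set into itself, and so has a fixed point.
Since $p>2$, a separation of variables shows that the fixed point rises by at least
$\delta$. Hence the added term vanishes, and we have a nonconstant solution. The
only substantial result that we quote is Schauder's theorem, and $(g_2)$ is never
used.

Several ingredients are borrowed. Working with monotone functions is the idea of
\cite{ST}, and the localization between the two constant solutions adjacent to $u_0$
comes from \cite{BNW,CN}. Pushing an operator away from a trivial fixed point by a
positive term is a classical device in the theory of cones \cite{Kr}. Solving a
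scalar equation through a projection onto an interval is the usual way of deducing
the Poincar\'e--Miranda theorem from Brouwer's; see \cite[Lemma~2.2]{FGS} for a
recent use with Schauder's theorem. The separation of variables is the one behind
Osgood's uniqueness criterion. What we contribute is the map \eqref{T} and the
estimate of Lemma~\ref{lem:lower}, which together replace the variational and
shooting arguments.

Our construction gives no minimax characterization of the solution. In
\cite[Theorem~1.3]{CN} such a characterization serves to find the limit profile for
$g(u)=u^{q-1}$. It turns out that Lemma~\ref{lem:lower} gives this limit directly,
for any choice of solutions.

\begin{theorem}\label{thm:q}
Assume $p>2$. For each $q>p$, let $u_q$ be any nonconstant, radial, nondecreasing
solution of \eqref{P} with $g(u)=u^{q-1}$. Then $u_q\to G$ as $q\to\infty$, in
$W^{1,p}(B)$ and in $C^{0,\gamma}(\bar B)$ for all $\gamma\in(0,1)$, where $G$ is
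the unique solution of
\begin{equation}\label{G}
-\Delta_pG+G^{p-1}=0\quad\text{in }B,\qquad G=1\quad\text{on }\partial B.
\end{equation}
\end{theorem}

Section~\ref{sec2} contains two a priori estimates. The fixed point is constructed
in Section~\ref{sec3}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec4}.
Section~\ref{sec5}, which is not needed for Theorem~\ref{thm:main}, is devoted to
Theorem~\ref{thm:q}.

\section{A priori estimates for nondecreasing radial functions}\label{sec2}

Set $\alpha:=1/(p-1)\in(0,1)$ and $f(s):=g(s)-s^{p-1}$. By $(g_1)$ and $(g_3)$ we
have $f(0)=f(u_0)=0$ and $f'(u_0)>0$. The zeros of $f$ adjacent to $u_0$ are
\[
u_-:=\max\{s\in[0,u_0):f(s)=0\},\qquad
u_+:=\inf\{s>u_0:f(s)=0\}\in(u_0,\infty],
\]
and $f<0$ in $(u_-,u_0)$, $f>0$ in $(u_0,u_+)$. Define $h:=f$ in $(u_-,u_+)$ and
$h:=0$ in the rest of $\R$. Then $h$ is continuous, and there are
$A,c_0,\delta_0>0$ such that
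\begin{itemize}
\item[$(h_1)$] $h\le0$ in $(-\infty,u_0]$ and $h\ge0$ in $[u_0,\infty)$;
\item[$(h_2)$] $-h(s)\le A\min\{|s|,u_0\}^{p-1}$ for all $s\in\R$;
\item[$(h_3)$] $|h(s)|\ge c_0|s-u_0|$ whenever $|s-u_0|\le\delta_0$.
\end{itemize}
Indeed, $(h_2)$ holds with $A:=\sup_{0<s\le u_0}|f(s)|/s^{p-1}$, which is finite by
$(g_1)$, and $(h_3)$ follows from $f'(u_0)>0$.

To $u\in C([0,1])$ we associate the continuous functions on $[0,1]$
\begin{equation}\label{W}
\begin{aligned}
W_u(r)&:=-\int_0^r t^{N-1}h(u(t))\,dt,\\
w_u(r)&:=r^{1-N}W_u(r)=-r\int_0^1t^{N-1}h(u(rt))\,dt .
\end{aligned}
\end{equation}
We shall use repeatedly that
\begin{equation}\label{Wright}
W_u(r)=\int_r^1t^{N-1}h(u(t))\,dt\qquad\text{if }W_u(1)=0.
\end{equation}
For a nondecreasing $u\in C^1([0,1])$, the equation $-\Delta_pu=h(u)$ with the
Neumann condition is equivalent to
\begin{equation}\label{R}
(u')^{p-1}=w_u\quad\text{in }[0,1],\qquad W_u(1)=0.
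\end{equation}
In fact, \eqref{R} gives $u'(0)=u'(1)=0$, so that $u(|x|)$ is in $C^1(\bar B)$. The
equivalence with the weak formulation is then read off from the identity
\begin{multline*}
\int_B\big(|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi-h(u)\varphi\big)\,dx\\
=\int_{\partial B}\Big(W_u(1)\varphi(\omega)
+\int_0^1r^{N-1}\big((u')^{p-1}-w_u\big)\,\partial_r\varphi(r\omega)\,dr\Big)d\omega,
\end{multline*}
which holds for all $\varphi\in C^1(\bar B)$ by an integration by parts in $r$.

The first lemma allows us to return from $h$ to $f$.

\begin{lemma}\label{lem:range}
Let $u\in C^1([0,1])$ be a nondecreasing solution of \eqref{R} which takes the value
$u_0$. Then $u_-\le u\le u_+$ and $u\ge e^{-A^\alpha}u_0>0$. In particular, $u$
solves \eqref{P}.
\end{lemma}

\begin{proof}
If $u(0)<u_-$, then $u(r)=u_-$ for some $r$. In $[0,r]$ we have $h(u)=0$, hence
$W_u=0$ and $u'=0$. This gives $u(0)=u_-$, a contradiction. If $u(1)>u_+$, we choose
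$r$ with $u(r)=u_+$ and argue in the same way in $[r,1]$, using \eqref{Wright}.
Thus $u_-\le u\le u_+$, and $h(u)=f(u)$.

Since $u$ is nonnegative and nondecreasing, $(h_2)$ and \eqref{W} give
$w_u\le Au^{p-1}$, that is, $u'\le A^\alpha u$. Therefore
$u_0\le u(1)\le e^{A^\alpha}u(0)$.
\end{proof}

The second lemma bounds the growth of $u$ from below. Set
\[
\theta(r):=\frac1N\min\{r^N,\,1-r^N\},\qquad r\in[0,1].
\]

\begin{lemma}\label{lem:lower}
Let $c>0$ and let $u\in C^1([0,1])$ satisfy $W_u(1)=0$ and
\[
u'>0,\qquad (u')^{p-1}\ge w_u,\qquad |h(u)|\ge c\,|u-u_0|\qquad\text{in }(0,1).
\]
Then, for every $R\in[0,1)$,
\begin{equation}\label{lower}
\int_{u(R)}^{u(1)}\frac{ds}{|s-u_0|^\alpha}\ge\int_R^1\big(c\,\theta(r)\big)^\alpha dr .
\end{equation}
\end{lemma}

\begin{proof}
Fix $r\in(0,1)$. If $u(r)\le u_0$, then $(h_1)$ and the monotonicity of $u$ give
$-h(u(t))\ge c\,|u(r)-u_0|$ for $t<r$, and we insert this in \eqref{W}. If
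$u(r)\ge u_0$, they give $h(u(t))\ge c\,|u(r)-u_0|$ for $t>r$, and we insert this in
\eqref{Wright}. In both cases $W_u(r)\ge c\,\theta(r)|u(r)-u_0|$. Since
$r^{1-N}\ge1$, it follows that
\[
u'(r)\ge\big(c\,\theta(r)\big)^\alpha|u(r)-u_0|^\alpha .
\]
As $u$ is strictly increasing, it equals $u_0$ at no more than one point. Dividing
by $|u-u_0|^\alpha$ and integrating over $(R,1)$, we obtain \eqref{lower}.
\end{proof}

Because $\alpha<1$, we can now fix $\delta\in(0,\delta_0]$ so small that
\begin{equation}\label{delta}
\int_{u_0-\delta}^{u_0+\delta}\frac{ds}{|s-u_0|^\alpha}
=\frac{2\delta^{1-\alpha}}{1-\alpha}<\int_0^1\big(c_0\,\theta(r)\big)^\alpha dr .
\end{equation}
This is the only point in the proof of Theorem~\ref{thm:main} where $p>2$ is needed.

\section{Existence of a fixed point}\label{sec3}

Schauder's theorem states that a continuous map of a nonempty compact convex subset
of a Banach space into itself has a fixed point \cite[Theorem~11.1]{GT}. Let
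$L:=A^\alpha u_0+\delta$ and
\[
\mathcal K:=\{u\in C([0,1]):\ u\text{ is nondecreasing and $L$-Lipschitz, }
|u(0)-u_0|\le L\}.
\]
This set is nonempty and convex, and it is compact in $C([0,1])$ by the
Arzel\`a--Ascoli theorem. For $u\in\mathcal K$, put
\[
\eps(u):=\big(\delta-u(1)+u(0)\big)^+\in[0,\delta],
\]
where $a^+:=\max\{a,0\}$.

\begin{proposition}\label{prop:fixed}
There is $u\in\mathcal K\cap C^1([0,1])$ which takes the value $u_0$ and satisfies
\begin{equation}\label{fixed}
W_u(1)=0,\qquad w_u\ge0,\qquad u'=w_u^\alpha+\eps(u)\quad\text{in }[0,1].
\end{equation}
\end{proposition}

\begin{proof}
For $(u,\rho)\in\mathcal K\times[0,1]$ define $T(u,\rho):=(v,\sigma)$ by
\begin{equation}\label{T}
v(r):=u_0+\int_\rho^r\big[(w_u^+(t))^\alpha+\eps(u)\big]\,dt,\qquad
\sigma:=\Pi\big(\rho-W_u(1)\big),
\end{equation}
where $\Pi(a):=\min\{1,a^+\}$ is the projection of $\R$ onto $[0,1]$. By $(h_2)$ and
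\eqref{W} we have $w_u\le Au_0^{p-1}$. Hence the integrand lies in $[0,L]$, and
$v\in\mathcal K$. If $u_k\to u$ in $\mathcal K$, then $h(u_k)\to h(u)$ uniformly,
and so $w_{u_k}\to w_u$ uniformly by \eqref{W}. Thus $T$ is a continuous map of
$\mathcal K\times[0,1]$ into itself, and it has a fixed point $(u,\rho)$. In
particular, $u\in C^1([0,1])$ and $u(\rho)=u_0$. By $(h_1)$,
\begin{equation}\label{shape}
W_u\text{ is nondecreasing in }[0,\rho]\text{ and nonincreasing in }[\rho,1].
\end{equation}

If $W_u(1)>0$, the equation $\rho=\Pi(\rho-W_u(1))$ forces $\rho=0$. If $W_u(1)<0$,
it forces $\rho=1$. Both cases contradict \eqref{shape}, since $W_u(0)=0$. Hence
$W_u(1)=0$, and then \eqref{shape} gives $W_u\ge0$. Differentiating the first
equation in \eqref{T}, we obtain \eqref{fixed}.
\end{proof}

\section{The fixed point is a nonconstant solution}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm:main}]
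Let $u$ be given by Proposition~\ref{prop:fixed}, and suppose that $\eps(u)>0$.
Then $u'>0$ and $(u')^{p-1}\ge w_u$ by \eqref{fixed}. Moreover $u(1)-u(0)<\delta$
and $u$ takes the value $u_0$, so that $|u-u_0|<\delta$ in $[0,1]$. By $(h_3)$,
Lemma~\ref{lem:lower} applies with $c=c_0$ and $R=0$, and it contradicts
\eqref{delta}.

Therefore $\eps(u)=0$. This means that $u(1)-u(0)\ge\delta$, so $u$ is nonconstant.
It also turns \eqref{fixed} into \eqref{R}. By Lemma~\ref{lem:range}, $u$ is a
positive solution of \eqref{P} with values in $[u_-,u_+]$.

It remains to prove the multiplicity statement. The sign of $f$ in $(u_-,u_+)$ gives
$f'(u_-)\le0$, and $f'(u_+)\le0$ if $u_+<\infty$. So $u_0$ is the only point of
$[u_-,u_+]$ at which $(g_3)$ holds. Consequently, the solution constructed from
$u_{0,i}$ takes the value $u_{0,i}$ and omits every $u_{0,j}$ with $j\ne i$. The $n$
solutions are thus distinct.
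\end{proof}

\begin{remark}\label{rem:shooting}
One might try instead to shoot from $u(0)\in[u_-,u_0)$, as in \cite{BCN}, where
$u_-=0$. Suppose however that $u_->0$ and that $f(s)=u_--s$ near $u_-$, as
$(g_1)$--$(g_3)$ allow. Let $\beta:=p/(p-2)$ and let $k>0$ satisfy
$k^{p-2}\beta^{p-1}(N+\beta)=1$. Then $u_-+kr^\beta$ solves the radial equation for
small $r$, with the same initial data as the constant $u_-$. Hence the shooting map
is not well defined at $u_-$; see \cite{Takac} for related phenomena. The proof
above does not rely on any uniqueness property.
\end{remark}

\section{The limit profile for pure powers}\label{sec5}

Let $g(s)=s^{q-1}$ with $q\ge p+1$. In the notation of Section~\ref{sec2}, we have
$u_0=1$, $u_-=0$, $u_+=\infty$, $A=1$, and $h(s)=s^{q-1}-s^{p-1}$ for $s\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:q}]
The function $u_q$ is positive, nonconstant, and solves \eqref{R}. From
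$W_{u_q}(1)=0$ we get $u_q(0)<1<u_q(1)$, and then $W_{u_q}>0$ in $(0,1)$ by
\eqref{W} and \eqref{Wright}. Together with $(h_2)$ and Lemma~\ref{lem:range}, this
gives
\[
0<u_q'\le1\quad\text{in }(0,1),\qquad e^{-1}\le u_q\le2 .
\]
In particular, $|h(u_q)|=u_q^{p-1}|u_q^{q-p}-1|\ge e^{1-p}|u_q-1|$.

Every sequence $q\to\infty$ has a subsequence along which $u_q$ converges uniformly
to a nondecreasing Lipschitz function $u$ with $u(1)\ge1$. Since
$\int_Bu_q^{q-1}=\int_Bu_q^{p-1}\le2^{p-1}|B|$, we have $u\le1$, and so $u(1)=1$.
We apply Lemma~\ref{lem:lower} to $u_q$ with $c=e^{1-p}$ and pass to the limit:
\[
\int_{u(R)}^1\frac{ds}{|s-1|^\alpha}\ge\int_R^1\big(e^{1-p}\theta(r)\big)^\alpha dr>0
\qquad\text{for all }R\in[0,1).
\]
Hence $u(R)<1$, and $u_q^{q-1}\to0$ uniformly in $[0,R]$. By \eqref{R},
\[
u_q'(r)\to\Big(r^{1-N}\int_0^rt^{N-1}u(t)^{p-1}dt\Big)^\alpha
\qquad\text{for all }r\in(0,1).
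\]
By dominated convergence, the right-hand side equals $u'$ and $u_q\to u$ in
$W^{1,p}(B)$. Thus $u$ solves \eqref{G}. This problem has only one solution, by the
strict convexity of its energy, so $u=G$ and the whole family converges. Finally,
uniform convergence and the bound $|u_q'|\le1$ give convergence in
$C^{0,\gamma}(\bar B)$ for every $\gamma\in(0,1)$.
\end{proof}

\end{document}
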